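\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\imp}{\mathrm{imp}}
\newcommand{\all}{\mathbf{all}}
\newcommand{\rl}[1]{\textup{\textsc{#1}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Half-Integral $A$-path Packing for 0/1/all CSPs\\ by Merging Terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many of the fastest FPT algorithms for vertex-deletion problems branch on a half-integral LP relaxation.
Iwata, Yamaguchi, and Yoshida showed that, for 0/1/all constraints, this LP and its dual can be solved in $O(km)$ time and oracle calls, where $k$ is the optimal value and $m$ is the number of constraints.
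They also obtained a farthest optimal solution within the same bound.
Their proof maintains a packing made of paths and odd wheels, and needs a long case analysis to restore this form after each augmentation.

We give a short, self-contained proof of their theorem, with the same running time and the same restricted oracle.
It uses no wheels, alternating paths, or blossoms.
Each step looks at one edge leaving an unsaturated terminal, and either moves walks onto that edge or shrinks the instance by merging terminals.
The steps preserve the whole set of optimal covers, so the same procedure also finds a farthest cover.
\end{abstract}

\section{Introduction}

\subsection{Half-Integral Relaxations and FPT Algorithms}

Branching on a half-integral LP solution gives single-exponential FPT algorithms for \textsc{Node Multiway Cut}~\cite{CPPW}, \textsc{Group Feedback Vertex Set}, \textsc{Subset Feedback Vertex Set}, and \textsc{Node Unique Label Cover}~\cite{IWY}.
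The dependence of these algorithms on the input size is determined by the time needed to solve the LP.
Iwata, Yamaguchi, and Yoshida~\cite{IYY} made all of them linear in the input size with one combinatorial LP algorithm.
The purpose of this paper is to simplify the proof of that result.

\subsection{0/1/all Constraints and $A$-path Packing}

Under a 0/1/all constraint, a value for one variable either forces the value of the other or leaves it unrestricted.
Suppose that the variables in a set $A$ have prescribed values.
These values propagate along walks of the constraint graph, and a walk from $A$ to $A$ is \emph{conflicting} if it forces a wrong value at its end.
The LP asks for a minimum fractional cover of the conflicting walks by vertices.
Its dual asks for a maximum fractional packing of these walks.

The main theorem of~\cite{IYY} (Theorem~3 there, which contains their Theorem~2) says the following.
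In $O(kmT)$ time, one can either find a half-integral cover and a half-integral packing of equal size at most $k/2$, or conclude that the optimum exceeds $k/2$.
The cover can be chosen \emph{farthest}, meaning that no other minimum cover lets propagation from $A$ reach a strictly larger set.
Here $T$ is the cost of an oracle that can compare two propagations only when together they form a path, or a cycle with a stem.
This restriction is what permits $T=O(1)$ for \textsc{Subset Feedback Vertex Set}, whose domains are exponentially large.
We prove this statement in full as Theorem~\ref{thm:farthest}.

\subsection{Related Work}

Garg, Vazirani, and Yannakakis~\cite{GVY} proved half-integrality of the covering LP for \textsc{Node Multiway Cut}.
Combinatorial algorithms for the corresponding packing problems were given by Babenko~\cite{Bab}, Hirai~\cite{Hir}, and Babenko and Artamonov~\cite{BA}.
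Iwata~\cite{Iwa} obtained the $O(km)$ bound for the relaxation of \textsc{Feedback Vertex Set}.
For permutation constraints, integral packing was solved by Pap~\cite{Pap}.
We are not aware of a proof of the general $O(kmT)$ bound other than the one in~\cite{IYY}.

Several of our tools have precedents.
Deleting a vertex and identifying two of its neighbors is the degree-two rule of Karp and Sipser~\cite{KS} for matchings, known as folding in work on \textsc{Vertex Cover}~\cite{CKJ}.
We justify it by complementary slackness and need no degree condition.
Induction by contraction is a standard route to Menger's theorem~\cite{Gor}.
Babenko's algorithm also contracts vertices into terminals, and Pap's algorithm also uses contraction in place of alternating trees.

\subsection{Proof Sketch}

After doubling, a half-integral packing is a multiset of walks that uses each vertex at most twice.
Consider first half-integral matchings, where every vertex is a terminal and every edge is a conflicting walk.
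If all vertices are saturated, the all-$\frac12$ cover proves optimality.
Otherwise, take an unsaturated vertex $s$ and an edge $sv$, choosing the edge that $s$ already uses if there is one.

If $v$ is unsaturated, we add the edge.
If $v$ is saturated by two copies of an edge $tv$, we delete $v$ and merge $s$ with $t$.
Any packing of the smaller graph leaves two spare units on $s$ and $t$ together, and these can be matched to $v$.
In the remaining case, we move both units of $v$ onto $sv$, which increases the number of doubled edges or makes room for another edge.
This proves the min-max theorem without mentioning odd cycles.

For walks, we add one observation.
A conflicting walk through $v$ brings two different values to $v$, one from each end.
At least one of them differs from the value brought by $sv$, so the edge $sv$ can replace one side of the walk.
We can therefore always move the walks at $v$ onto $sv$.
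This makes progress unless it undoes a doubled edge at a neighboring terminal, and in that case we merge terminals as above.

\subsection{Comparison to the Algorithm of Iwata, Yamaguchi, and Yoshida}

The algorithm of~\cite{IYY} keeps its packing as a disjoint union of paths and odd wheels.
It searches for shortcut-free alternating paths, and augments along one such path or a pair of them.
Its hardest part turns an augmenting pair into a new wheel, through three successive lemmas.
Our algorithm needs no such normal form, so none of this has a counterpart here.
An augmentation adds a single edge to the reduced instance, and undoing a reduction extends or adds at most two walks.
In return, our optimal packing need not consist of paths and wheels.
The theorem and its applications do not require that form.

From~\cite{IYY} we take the model, Lemma~\ref{lem:walks}(a), the operation of replacing one side of a walk, and the plan of finding a farthest cover by trials of which only $O(k)$ are undone.
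The branching algorithm in Section~\ref{sec:fpt} is also theirs.
Everything that we use is proved below.

\subsection{Organization}

Section~\ref{sec:def} fixes the model.
Section~\ref{sec:hi} gives the reduction rules and computes an optimal packing and cover.
Section~\ref{sec:farthest} makes the cover farthest, which completes the proof of the main theorem.
For completeness, Section~\ref{sec:fpt} derives the FPT algorithm from it.

\section{Definitions}\label{sec:def}

\subsection{Basic Notation}

An \emph{arc} is an edge together with a direction, and we regard it as a walk of length one.
We write $|W|$ for the length of a walk $W$, $W^{-1}$ for its reverse, and $P\circ Q$ for concatenation.
A \emph{path} is a walk with no repeated vertex.
For a function $f$ on vertices, $f(W)$ is the sum of $f$ along $W$, counted with multiplicity.

\subsection{Conflicting Walks and the Half-Integral Relaxation}

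Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges, called the \emph{primal graph}.
Each vertex $v$ is a variable with a domain $D(v)$.
Each edge $uv$ carries a \emph{0/1/all constraint}, which is either $\varphi(v)=\pi(\varphi(u))$ for a bijection $\pi$, or $(\varphi(u)=a)\vee(\varphi(v)=b)$.
Let $C$ be the set of constraints.
Isolated vertices play no role, so we assume $n\le 2m$.
In time bounds we assume $k\geq1$.

For $p\in D(u)$, put $C_{uv}(p)=\all$ if the constraint is of the second type with $a=p$.
Otherwise, let $C_{uv}(p)$ be the value forced at $v$, namely $\pi(p)$ or $b$.
For all $p\in D(u)$ and $q\in D(v)$,
\begin{equation}\label{eq:sym}
C_{uv}(p)\notin\{q,\all\}
\iff (p,q)\text{ violates the constraint}
\iff C_{vu}(q)\notin\{p,\all\}.
\end{equation}

Let $\varphi_A$ assign values to a set $A\subseteq V$.
For a walk $W$ starting at $s\in A$, its \emph{value} $\imp(W)$ is obtained from $\varphi_A(s)$ by applying the maps $C_{uv}$ along $W$, where $\all$ is always mapped to $\all$.
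The walk is \emph{implicational} if $\imp(W)\neq\all$.
It is \emph{conflicting} if, in addition, it ends at some $t\in A$ and $\imp(W)\ne\varphi_A(t)$.
Let $\F=\F_{C,\varphi_A}$ be the set of conflicting walks with no inner vertex in $A$.

\begin{lemma}\label{lem:walks}
\textup{(a)} Let $P$ and $Q$ be walks from $A$ to the same vertex.
Then $P\circ Q^{-1}$ is conflicting if and only if $P$ and $Q$ are implicational and have different values.

\textup{(b)} If $\varphi_{A'}$ extends $\varphi_A$ (possibly $A'=A$), then every walk that is conflicting for $\varphi_A$ has a subwalk in $\F_{C,\varphi_{A'}}$.
\end{lemma}
\begin{proof}
(a) Write $P\circ Q^{-1}=(v_0,\dots,v_\ell)$.
Let $p_i$ and $q_i$ be the values propagated to $v_i$ from $v_0$ and from $v_\ell$.
Say that position $i$ clashes if $p_i\neq q_i$ and neither is $\all$.
By~\eqref{eq:sym}, each of the positions $i$ and $i+1$ clashes exactly when $p_i,q_{i+1}\neq\all$ and $(p_i,q_{i+1})$ violates the constraint on $v_iv_{i+1}$.
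So either all positions clash or none does.
The walk is conflicting exactly when position $\ell$ clashes.

(b) End the subwalk at the first position in $A'$ where the propagated value differs from $\varphi_{A'}$.
Start it at the preceding position in $A'$.
\end{proof}

By (a), $\F$ is closed under reversal, and we identify each of its walks with the reverse.
A \emph{half-integral $\F$-cover} is a function $x\colon V\to\{0,\frac12,1\}$ with $x(W)\geq1$ for all $W\in\F$.
A \emph{half-integral $\F$-packing} is a function $y\colon\F\to\{0,\frac12,1\}$ that puts total weight at most $1$ on each vertex, counted with multiplicity.
Their sizes $|x|$ and $|y|$ are the sums of their values.
Let $R(x)$ be the set of last vertices of implicational walks $W$ with $x(W)=0$.
A minimum half-integral $\F$-cover $x$ is \emph{farthest} if no minimum half-integral $\F$-cover $x'$ has $R(x')\supsetneq R(x)$.

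\subsection{The Incremental-Test Oracle}

Two implicational walks $P,Q$ with the same last vertex form a \emph{single-branching pair} in either of two cases:
$P\circ Q^{-1}$ is a path; or $P=R\circ P'$ and $Q=R\circ Q'$, where $R$ is a path, possibly of length zero, and $P'\circ Q'^{-1}$ is a simple cycle meeting $R$ only at its last vertex.

The algorithm sees the constraints only through an \emph{incremental-test oracle} $(\I,\A,\T)$, each call to which takes time at most $T$.
The oracle attaches a \emph{state} to every implicational walk.
\begin{itemize}
\item $\I(s)$ is the state of the one-vertex walk at $s\in A$.
\item Given the state of $W$ and an arc $e$, the function $\A$ returns the state of $W\circ e$, or reports that $W\circ e$ is not implicational.
\item Given the states of a single-branching pair $P,Q$, the function $\T$ tells whether $\imp(P)\neq\imp(Q)$. Nothing is promised for other pairs.
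\end{itemize}

\section{Half-Integral Packing and Covering}\label{sec:hi}

This section proves the main theorem without the farthest condition.

\begin{theorem}\label{thm:hi}
Given $G$, $A$, an incremental-test oracle, and an integer $k$, one can do the following in $O(kmT)$ time:
either find a half-integral $\F$-cover $x$ and a half-integral $\F$-packing $y$ with $|x|=|y|\le\frac k2$, so that both are optimal,
or conclude that every half-integral $\F$-cover has size at least $\frac{k+1}2$.
\end{theorem}

\subsection{Preliminaries}

We double all weights, and allow several assigned vertices to share their capacity.

\begin{definition}
A \emph{network} $N$ consists of a graph with 0/1/all constraints, a partial assignment, and a partition of the assigned vertices into sets called \emph{terminals}.
Unassigned vertices are \emph{free}.
A \emph{node} is a terminal or a free vertex.
Let $\F(N)$ be the set of conflicting walks whose inner vertices are free.

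A \emph{packing} is a multiset $Y$ of walks from $\F(N)$ in which every node has \emph{load} at most $2$, where the load is the total number of occurrences of the node's vertices in $Y$.
A node of load $2$ is \emph{saturated}.

A \emph{cover} is a function $z$ from nodes to $\{0,1,2\}$ with $z(W)\ge2$ for all $W\in\F(N)$, where each vertex takes the value of its node.
Its size $|z|$ is the sum over nodes.
It is a \emph{tight cover} of $(N,Y)$ if $|z|=|Y|$.
\end{definition}

The input defines a network $N_0$ whose terminals are the singletons of $A$.
Its packings and covers are twice the half-integral ones.

\begin{lemma}\label{lem:slack}
Let $Y$ be a packing of $N$.
\begin{enumerate}
\item[\textup{(a)}] Every cover has size at least $|Y|$.
\item[\textup{(b)}] If some packing of size $|Y|$ leaves a node unsaturated, then every tight cover vanishes there.
\item[\textup{(c)}] If $Y$ saturates all terminals, then the indicator function of the terminals is a tight cover.
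\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from
\begin{equation}\label{eq:dual}
2|Y|\le\sum_{W\in Y}z(W)=\sum_{\text{nodes }v}z(v)\,\mathrm{load}(v)\le2|z|.
\end{equation}
For (c), every walk of $\F(N)$ meets terminals exactly twice. So the indicator is a cover, and there are $|Y|$ terminals.
\end{proof}

Fix a packing $Y$.
A \emph{visit} to a free vertex $v$ is an occurrence of $v$ in a walk of $Y$.
It splits that walk as $P\circ Q^{-1}$, and we call $P$ and $Q$ its \emph{rays}.
The two rays have different values, by Lemma~\ref{lem:walks}(a).
Let $e$ be an implicational arc from an unsaturated terminal to $v$.
If $\imp(P)\ne\imp(e)$, we may \emph{exchange $Q$ for $e$}, that is, replace the walk by $P\circ e^{-1}$.
The result is a packing of the same size.
At least one ray of every visit can be exchanged for $e$.

The \emph{end arcs} of a walk $W\in Y$ are the first arcs of $W$ and of $W^{-1}$.
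Each belongs to the terminal containing its tail, so the load of a terminal is its number of end arcs.

\begin{definition}
A terminal $t$ is \emph{settled} if it has two end arcs and they are copies of the same arc $f_t$.
It is settled \emph{at} the node containing the head of $f_t$.
A \emph{hub} is a free vertex at which two terminals are settled, or a terminal at which one terminal is settled.
\end{definition}

If $t$ is settled at a free vertex $v$, then $v$ has two visits and $f_t$ is a ray of each, since the two rays of one visit differ.
Hence a free hub is saturated by two copies of a walk $f_t\circ f_{t'}^{-1}$.
A terminal hub is saturated by two copies of the one-edge walk $f_t$.
In both cases no further terminal is settled at the hub.

\subsection{Reduction Rules}

A \emph{step} applies to a pair $(N,Y)$ with an unsaturated terminal $s$.
Choose an arc $e$ with tail in $s$, if there is one.
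If $s$ has an end arc, then $e$ must be that arc.
Let $v$ be the node containing the head of $e$, and let $S$ be the set of terminals settled at $v$.
Note that $s\notin S$.

Call $e$ \emph{useless} if it is not implicational, or if $v$ is a terminal and $e$ is not conflicting.
The edge of a useless arc lies on no walk of $\F(N)$.
To \emph{assign $v$} means to give it the value $\imp(e)$.
The step applies the first of the following rules that fits.

\begin{enumerate}
\item \rl{Clean}.
If no edge meets $s$, remove $s$.
If $e$ is useless, remove its edge.

\item \rl{Merge}.
Suppose that $v$ is free and $\imp(f_t)=\imp(e)$ for some $t\in S$.
Assign $v$ and make it a new terminal.
Cut both end arcs $f_t$ off their walks.
Unite $s$ and $t$ into one terminal.

\item \rl{Delete}.
Suppose that $v$ is a hub.
Remove $v$ and its two walks.
Unite $s$ and the members of $S$ into one terminal.

\item \rl{Reroute}.
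If $v$ is a terminal, replace each walk of $Y$ that meets $v$ by a copy of $e$.
If $v$ is free, then as long as some visit to $v$ does not have $e$ as a ray, exchange one of its rays for $e$, never giving up an arc $f_t$ with $t\in S$.
If $s$ is still unsaturated afterwards, finish the step as follows.
\begin{itemize}
\item \rl{Augment} ($v$ is a terminal). Report the larger packing $Y+e$.
\item \rl{Absorb} ($v$ is free). Assign $v$ and unite it with $s$. If a walk has the end arc $e$, cut it off.
\end{itemize}
\end{enumerate}

Let us check that the rules produce packings.
In \rl{Merge}, each visit to $v$ becomes the end of a walk, and $v$ receives the value that the removed arc supplied.

Consider \rl{Reroute} with $v$ free.
An arc $f_t$ can always be kept, because \rl{Merge} did not apply.
All end arcs of $s$ remain equal to $e$, so the load of $s$ is the number of visits having $e$ as a ray.
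Thus $s$ is unsaturated whenever an exchange is due.
An exchange takes $e$ from no surviving visit, so there are at most two exchanges, after which $s$ and $v$ have the same load.
In \rl{Absorb} this load is at most one, and the only visit to $v$, if any, becomes the end of a walk.

If $v\ne s$ is a terminal, then $s$ and $v$ again have the same load after rerouting.
If $v=s$, then $s$ has load zero, since otherwise $e$ would be a walk of $Y$ with both ends in $s$.
In both cases \rl{Augment} reports a packing.

We write $(N',Y')$ for the outcome of a step.
For an augmenting step, this means the pair just before $e$ is added.

\subsection{Correctness}

Let $L$ be the total length of the walks of $Y$, and let $U$ be the number of terminals that are not settled.
Put
\[
\Phi=L+U+\#\{\text{edges}\}+\#\{\text{free vertices}\}.
\]

\begin{lemma}[Progress]\label{lem:progress}
Every step that does not augment decreases $\Phi$.
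\end{lemma}
\begin{proof}
\rl{Clean} removes an edge or an unsettled terminal.
\rl{Merge} and \rl{Delete} decrease $L$ by at least two and increase $U$ by at most one.

Each replacement in \rl{Reroute} puts $e$ in place of a ray or walk $Q$ that leads from some terminal $t$ to $v$.
This decreases $L$ by $|Q|-1$ and may unsettle $t$.
If $|Q|=1$, then $t$ was not settled: otherwise $t\in S$ and $Q=f_t$, but such an arc is kept when $v$ is free, and $S=\emptyset$ when $v$ is a terminal.
No other terminal is unsettled by the step; in particular, if $v$ is a terminal, it ends up settled by two copies of $e^{-1}$.
So the decrease in $L$ pays for all terminals that become unsettled.
Finally, either $s$ becomes settled, or \rl{Absorb} decreases the number of free vertices.
\end{proof}

In the next lemma, covers of different networks are compared as functions on vertices.

\begin{lemma}[Covers]\label{lem:covers}
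The tight covers of $(N,Y)$ are exactly the tight covers of $(N',Y')$, extended by $0$ on a terminal removed by \rl{Clean} and by $2$ on a hub removed by \rl{Delete}.
\end{lemma}
\begin{proof}
Cleaning and rerouting change neither $\F(N)$ nor $|Y|$, and a terminal removed by \rl{Clean} is unsaturated.
It remains to treat \rl{Merge}, \rl{Delete}, and \rl{Absorb}.
Let $M$ be the set of nodes that the rule unites.

We first use Lemma~\ref{lem:slack}(b) to show that tight covers on both sides vanish on $M$.
In $(N',Y')$, the united terminal has the load that $s$ had, so it is unsaturated.
In $N$, the terminal $s$ is unsaturated, and so is $v$ in \rl{Absorb}.
Any other member of $M$ is a terminal $t\in S$, and replacing one copy of $f_t$ by $e$ leaves $t$ unsaturated.
The new walk is conflicting in each case:
in \rl{Merge}, because $\imp(e)=\imp(f_t)$;
at a free hub, because \rl{Merge} did not apply;
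and at a terminal hub, because $e$ is not useless.
In \rl{Delete}, the removed walks then force $z(v)=2$ for every tight cover $z$ of $(N,Y)$.

Now let $z$ be any function on nodes with these forced values.
Passing from $N$ to $N'$ decreases $|z|$ and $|Y|$ by the same amount, namely two for \rl{Delete} and zero otherwise.
So it suffices to show that $z$ covers $N$ if and only if it covers $N'$.
For \rl{Delete}, this follows from $z(v)=2$.
For \rl{Merge} and \rl{Absorb}, every walk of $\F(N)$ has a subwalk in $\F(N')$ by Lemma~\ref{lem:walks}(b).
Conversely, attaching $e$ to each end at $v$ turns a walk of $\F(N')$ into a walk of $\F(N)$, and its weight is unchanged because $z(s)=0$.
\end{proof}

\begin{lemma}[Packings]\label{lem:lift}
Every packing $Z$ of $N'$ can be lifted to a packing of $N$ of size $|Z|+|Y|-|Y'|$.
\end{lemma}
\begin{proof}
Cleaning and rerouting require no change.
To undo \rl{Absorb}, attach $e$ to each walk end at the vertex $v$.
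The loads of $s$ and $v$ are then at most the load of the united terminal.

In the other cases, split the united terminal into its $j\in\{2,3\}$ parts.
They have total load at most two, so they have at least $2j-2$ spare units of capacity.
Each part has its own arc into $v$, namely $e$ or $f_t$.
\begin{itemize}
\item For \rl{Merge}, at most two walk ends lie at $v$.
Extend each of them by $e$ or $f_t$, using a spare unit.
Both arcs have the value assigned to $v$.
\item For a terminal hub, $e$ and $f_t$ are conflicting walks.
Use two spare units to add two walks, each a copy of $e$ or $f_t$.
\item For a free hub, the three arcs have distinct values, so any two of them form a conflicting walk.
Take four spare units.
At most two lie in any one part, so they form two pairs, each taken from two different parts.
Add the two corresponding walks.\qedhere
\end{itemize}
\end{proof}

A \emph{descent} repeats steps until one of them augments or all terminals are saturated.
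In the second case we say that it comes to \emph{rest}.
By Lemma~\ref{lem:progress}, one of the two happens.
If a descent from $(N,Y)$ augments, Lemma~\ref{lem:lift} gives a packing of $N$ of size $|Y|+1$.
If it comes to rest, Lemmas~\ref{lem:slack}(c) and~\ref{lem:covers} give a tight cover of $(N,Y)$.
This already proves that a maximum packing and a minimum cover have the same size.

\subsection{Implementation Details}\label{sec:impl}

Call a walk \emph{tame} if its sequence of inner vertices is a concatenation of two lists, each without repetition.
Every visit on a tame walk has a ray that is a path.
If we start from the empty packing, all our walks are tame.
Indeed, a step only replaces the inner sequence of a walk by an interval of it.
Lifting adds walks with at most one inner vertex, or adds a vertex that was not yet inner at one or both ends of the sequence.

Let $L^*$ be the total length of those walks of $Y$ that repeat an inner vertex, and put $\Psi=\Phi+L^*$.
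No step increases $L$ or $L^*$.
Since loads are at most two, $\Psi=O(m)$.

\begin{lemma}\label{lem:time}
A step that does not augment takes $O(T)$ time per unit of decrease in $\Psi$.
An augmenting step takes $O(mT)$ time.
Lifting a packing through a whole descent takes $O(m)$ time.
\end{lemma}
\begin{proof}
A non-augmenting step decreases $\Psi$ and increases $U$ by at most two.
So it may spend $O(T)$ time, plus $O(T)$ for each removed edge and each unit of decrease in $L$ or $L^*$.

\emph{Comparing values.}
When a vertex is assigned, make the tail of $e$ its parent.
This defines a forest in $G$ with root set $A$, from which nothing is removed during the descent.
For an assigned vertex $u$, the forest path $K_u$ from its root has the value assigned to $u$.
We store the state of $K_u$ at $u$.
One call to $\A$ then tells whether an arc leaving $u$ is implicational.

Every other test compares an implicational arc $e=uw$ with an implicational path $P$ from an assigned vertex $u'$ to $w$, all of whose later vertices are free.
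(When $w$ is assigned, $P$ has length zero.)
Adding $P$ to the forest gives another rooted forest.
If this forest contains the edge $uw$, then its values at $u$ and $w$ satisfy the constraint, so $\imp(e)=\imp(P)$.
Otherwise the edge joins two trees or closes a single cycle, so $K_u\circ e$ and $K_{u'}\circ P$ form a single-branching pair.
We compute their states and call $\T$.
The test costs $O((|P|+1)T)$.

\emph{Choosing an exchange.}
If an arc $f_t$ must be kept, there is no choice to make.
Otherwise, scan the two rays backwards from $v$ in lockstep, abandoning a ray when it repeats a vertex.
By tameness, this finds a ray $P$ that is a path, and is shortest among such rays, in $O(|P|)$ time.
Compare $e$ with $P$.
If the values agree, give up $P$; otherwise give up the other ray.
If the ray given up has length at least $|P|$, then $L$ decreases by at least $|P|-1$.
If it is shorter, then it is not a path, whereas the new walk $P\circ e^{-1}$ repeats no inner vertex.
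Then $L^*$ decreases by at least $|P|$.
In both cases the time is paid for.

\emph{Data structures.}
Walks are doubly linked lists.
Each node is linked in both directions with its at most two occurrences in $Y$, and has a circular doubly linked list of the arcs whose tails it contains.
We also list the unsaturated terminals.
Choosing $s$ and $e$, finding $S$ from $v$, and uniting terminals take constant time.
Removing edges or parts of walks takes time proportional to what is removed.

It remains to find the terminal $v$ when $e$ is conflicting.
We follow the circular list from $e^{-1}$ to its header.
If $v=s$, the step augments and can afford the scan.
Otherwise we pay for the scan by removing all edges that meet $v$, except $e$ and the at most two edges used by $Y$.
With or without those edges, every tight cover has $z(s)=0$, and hence $z(v)=2$.
So Lemmas~\ref{lem:progress}--\ref{lem:lift} are unaffected.

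\emph{Lifting.}
The nodes that appear during a descent form a laminar family.
After the descent, number the vertices in $O(m)$ time so that each of these nodes is an interval.
We can then tell in constant time which part of a united terminal contains a given walk end.
Each application of Lemma~\ref{lem:lift} thus takes constant time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hi}]
Start with $Y=\emptyset$ and run a descent from a copy of $(N_0,Y)$.
If it augments, replace $Y$ by the lifted packing and repeat.
If $|Y|$ reaches $k+1$, stop; Lemma~\ref{lem:slack}(a) gives the second conclusion.
If a descent comes to rest, we obtain a tight cover $z$ of $(N_0,Y)$, and return $x=z/2$ and $y=Y/2$.
There are at most $k+1$ descents, and each takes $O(mT)$ time by Lemma~\ref{lem:time}.
\end{proof}

\section{Farthest Cover}\label{sec:farthest}

We now prove the main theorem.

\begin{theorem}\label{thm:farthest}
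In Theorem~\ref{thm:hi}, and within the same $O(kmT)$ time, one can ensure that $x$ is the only minimum half-integral $\F$-cover that vanishes on $R(x)$.
In particular, $x$ is farthest.
\end{theorem}

The last sentence holds because every cover $x'$ vanishes on $R(x')$.

Suppose that $(N,Y)$ is at rest.
To \emph{clone} a terminal $\{t\}$, choose one of its end arcs $tw$.
Add a new terminal $\{t'\}$ with the same domain and value as $t$, and one edge $t'w$ with the same constraint as $tw$.

\begin{lemma}\label{lem:clone}
The tight covers after cloning $\{t\}$ are exactly the tight covers of $(N,Y)$ with $z(t)=0$, extended by $z(t')=0$.
\end{lemma}
\begin{proof}
The clone is unsaturated, and moving one walk end from $t$ to $t'$ leaves $t$ unsaturated.
So every new tight cover vanishes on both vertices, and restricts to a tight cover of $(N,Y)$.
Conversely, if $z(t)=z(t')=0$, then replacing $t'$ by $t$ turns each new conflicting walk into an old one of the same weight.
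\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:farthest}]
Continue from the pair at which the last descent of Theorem~\ref{thm:hi} came to rest, and put $B=\emptyset$.
While some terminal $\{t\}$ has not been tried, try it by cloning it and running a descent.
\begin{itemize}
\item If the descent comes to rest, keep its result and add $t$ to $B$.
\item If it augments, undo the descent and the cloning, and call $t$ \emph{blocked}.
\end{itemize}
Between trials, every terminal is indeed a single vertex of $V\setminus B$.
To see this, note that all tight covers vanish on clones, on united terminals, and on $B$, by Lemmas~\ref{lem:covers} and~\ref{lem:clone}, whereas the indicator of the terminals is a tight cover.

\emph{Correctness.}
The same two lemmas give the following invariant.
The tight covers of the current pair, extended to removed vertices and with clones ignored, are exactly the minimum covers of $N_0$ that vanish on $B$.

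If a trial augments, its last pair has no tight cover, by Lemma~\ref{lem:slack}(a).
Hence every tight cover before the trial has $z(t)\geq1$.
This remains true afterwards, since $B$ only grows.
At the end, all terminals are blocked and their number is the size of the current packing.
Their indicator is therefore the only tight cover.
By the invariant, exactly one minimum half-integral $\F$-cover $x$ vanishes on $B$.
It is $\frac12$ on the remaining terminals, $1$ on the deleted hubs, and $0$ elsewhere.
We return $x$ with the packing $y$ from Theorem~\ref{thm:hi}.

It remains to show that $B\subseteq R(x)$.
In the forest of Section~\ref{sec:impl} and in all oracle calls, we identify a clone and its edge with their originals.
A vertex gains a child only while it, or its clone, lies in an unsaturated terminal.
In the first case $x$ vanishes on it by Lemmas~\ref{lem:slack}(b) and~\ref{lem:covers}; in the second it belongs to $B$.
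So for each $t\in B$, the forest path $K_t$ is an implicational walk with $x(K_t)=0$, and $t\in R(x)$.

\emph{Running time.}
There are at most $n$ trials, and each cloning increases $\Psi$ by two.
By Lemma~\ref{lem:time}, the trials that we keep take $O(mT)$ time in total.
Each other trial takes $O(mT)$ time, including the time to undo it from a log of changes.
There are at most $k$ of these, because every blocked vertex has $x(t)\ge\frac12$ and $|x|\le\frac k2$.
\end{proof}

\section{Linear-Time FPT Algorithms}\label{sec:fpt}

This section is not needed for the main theorem.
It recovers the branching algorithm of~\cite[Section~5.1]{IYY} from Theorem~\ref{thm:farthest}.

A \emph{deletion set} for $I=(C,\varphi_A)$ is a set $X\subseteq V$ such that some assignment of $V\setminus X$ agrees with $\varphi_A$ and satisfies all constraints of $G-X$.
It meets every conflicting walk, so its size is at least the minimum size $c(I)$ of a half-integral cover.
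When $A=\emptyset$, a \emph{branching set} is a set of one-variable assignments such that every deletion set remains one under at least one of them.
For example, all assignments to a fixed variable form a branching set.

\begin{theorem}\label{thm:fpt}
Let $b\geq2$.
Suppose that a branching set of size at most $b$ is available for every nonempty induced subgraph of $G$, and that $O(T)$-time oracles are available for $I$ and for the assignments in these sets.
Put $\Delta=\max\{0,k-c(I)\}$.
Then one can decide in $O((2b)^{\lfloor\Delta\rfloor}(k+b)mT)$ time whether $I$ has a deletion set of size at most $k$.
\end{theorem}

This is within the bound $O(b^{2\Delta}kmT)$ stated in~\cite{IYY} whenever $\Delta>0$ or $b$ is constant.
For constraints given by tables over domains of size at most $d\geq2$, it is always $O(d^{2k}km)$.
The problem-specific oracles and branching sets of~\cite[Section~5.2]{IYY} can be used unchanged.

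We need the persistency property, which is derived in~\cite{IYY} from the $k$-submodular relaxations of~\cite{IWY}.
An optimal packing gives a direct proof.

\begin{lemma}\label{lem:persist}
For every minimum half-integral $\F$-cover $x$, some minimum deletion set contains $x^{-1}(1)$ and avoids $R(x)$.
\end{lemma}
\begin{proof}
Put $R=R(x)$ and $H=x^{-1}(\frac12)$, and let $Y$ be a maximum packing of $N_0$.
Equality holds in~\eqref{eq:dual} for $z=2x$.
So $x(W)=1$ for all $W\in Y$, and every vertex with $x>0$ occurs twice in $Y$.

Call an implicational walk \emph{open} if $x$ vanishes on it before its last position.
By Lemma~\ref{lem:walks}, all open walks to a vertex $v\in R\cup H$ have the same value $\rho(v)$.
Such a walk exists also for $v\in H$, since each occurrence of $v$ in $Y$ has an open side.

Let $X$ be a minimum deletion set, with assignment $\psi$.
Let $J$ consist of the vertices $v\notin X$ such that either $x(v)=1$, or $v\in H$ and $\psi(v)\ne\rho(v)$.
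Then $(X\setminus R)\cup J$ is a deletion set: use $\rho$ on $R$ and $\psi$ elsewhere.
Indeed, if a vertex of $R$ forces a value at a surviving neighbor $v$, then $v\in R\cup H$, the forced value is $\rho(v)$, and $v$ receives it.

Consider an occurrence of $v\in J$ in a walk $W\in Y$.
If $x(v)=1$, then $W$ meets $X$, and all its other vertices lie in $R$.
If $v\in H$, then its open side meets $X\cap R$, because $\psi(v)\ne\rho(v)$.
Two occurrences of vertices of $H$ in one walk have disjoint open sides.
So the $2|J|$ occurrences can be charged to distinct occurrences of vertices of $X\cap R$.
Hence $|J|\le|X\cap R|$, and the new deletion set is minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
We use two operations.
\emph{Deleting} a vertex removes it and decreases $k$ by one.
\emph{Keeping} $u\in A$ deletes each $v\in A$ for which $uv$ is conflicting, gives the value $\imp(uv)$ to each unassigned $v$ for which $uv$ is implicational, and then removes $u$ at no cost.
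These operations restrict the problem to deletion sets that contain the deleted vertices and avoid the kept ones.
By Lemma~\ref{lem:walks}(b), every cover of the new instance extends to the old one, by $1$ on deleted vertices and $0$ on kept ones.
The oracle is inherited by setting $\I(v)=\A(\I(u),uv)$ for each newly assigned $v$.

Apply Theorem~\ref{thm:farthest} with bound $2k$, and reject if the \emph{gap} $k-c(I)$ is negative.
Otherwise, by Lemma~\ref{lem:persist}, we may delete $x^{-1}(1)$ and keep the vertices of $R(x)$ as they become assigned.
Since $\rho$ is well defined, no other vertex is deleted, and the assigned set becomes $H$.
By Theorem~\ref{thm:farthest} and the extension property, the only minimum cover is now $\frac12$ on $H$ and $0$ elsewhere.
In particular, the gap is unchanged.

If $H\ne\emptyset$, branch on deleting or keeping some $u\in H$.
A cover in either branch extends to a cover that is integral at $u$, and hence not minimum.
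So the gap decreases by at least $\frac12$.

If $H=\emptyset$, take a branching set and propagate its assignments in lockstep.
Each propagation grows a search tree, and tests every further implicational arc with one single-branching query.
If one of them finishes without a conflict, the values it found satisfy every constraint meeting the reached vertices.
We remove these vertices at no cost and repeat, accepting if nothing remains.
This takes $O(bT)$ time per removed vertex or edge.
If all propagations find conflicts, which takes $O(bmT)$ time, branch over the set.
In each branch $c$ rises from $0$ to at least $\frac12$.

At gap zero we reject instead of branching.
Each call takes $O((k+b)mT)$ time.
A call has at most $b$ children, and it has more than two only when $H=\emptyset$, in which case its gap is an integer.
Let $g(\delta)$ be the largest number of calls starting from a gap of at most $\delta$.
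Then $g(0)=1$, and for integers $j\geq0$ we have $g(j+\frac12)\le1+2g(j)$ and $g(j+1)\le1+b\,g(j+\frac12)$.
Hence $g(\Delta)=O((2b)^{\lfloor\Delta\rfloor})$.
\end{proof}

\end{document}
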